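\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}

\title{Convergence of a particle method for the relativistic Vlasov--Maxwell--Landau system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a conservative deterministic particle method converges to the multi-species relativistic Vlasov--Maxwell--Landau system with Coulomb collisions, in six-dimensional phase space, for as long as a smooth solution without vacuum exists. The method is of second order in the blob size $\eps$, and for any $\kappa>0$ a suitable mollifier requires only $\eps^{-6-\kappa}$ particles. The error has an expansion to all orders in $\eps$, so extrapolation achieves any algebraic rate in the number of particles.
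\end{abstract}

\section{Introduction}
The Vlasov--Maxwell--Landau system is the basic kinetic description of a collisional plasma. Consider finitely many species $a$, with masses $m_a>0$ and charges $q_a\in\R$. A particle has position $x\in\T^3=\R^3/\mathbb Z^3$, momentum $m_au$ with $u\in\R^3$, and velocity $v=u/\jb u$, where $\jb u^2=1+|u|^2$. We write $z=(a,x,u)$, $m=m_a$, $q=q_a$. Integrals in $z$ include the sum over species, while derivatives and convolutions act on $(x,u)$. The Lorentz invariant form of the system is
\begin{equation}\label{eq:VML}
\begin{gathered}
\partial_tf+v\cdot\nabla_xf+\frac qm(E+v\times B)\cdot\nabla_uf=Q(f,f),\\
\partial_tE=\nabla\times B-j[f],\quad \partial_tB=-\nabla\times E,\quad \nabla\cdot E=\rho[f],\quad\nabla\cdot B=0,
\end{gathered}
\end{equation}
with $(\rho[f],j[f])=\sum_aq_a\int(1,v)f_a\,\rd u$ and
\[
Q(g,f)_a=\sum_b\frac{c_{ab}}{m_a}\nabla_u\cdot\int\Phi(u,u')\Big(g_b(u')\frac{\nabla_uf_a(u)}{m_a}-f_a(u)\frac{\nabla_{u'}g_b(u')}{m_b}\Big)\rd u'.
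\]
Here $c_{ab}=c_{ba}>0$, and $\Phi$ is the Coulomb kernel of Beliaev and Budker \cite{BB}. With $r=\jb u\jb{u'}-u\cdot u'-1\ge0$, it reads
\[
\Phi=\frac{(1+r)^2}{(r(r+2))^{3/2}}\,\frac{r(r+2)I-(u-u')\otimes(u-u')+r(u\otimes u'+u'\otimes u)}{\jb u\jb{u'}}.
\]
This matrix is nonnegative, its null space is spanned by $v-v'$, and it is singular like $|u-u'|^{-1}$; see \cite{Lemou,SG}. The first two facts give the $H$-theorem and the conservation of energy.

Carrillo, Hu, Wang and Wu \cite{CHWW} found a deterministic particle method which retains this structure for the spatially homogeneous Landau equation. They write the equation as a continuity equation and mollify the entropy, as in the blob method for diffusion \cite{CCP}. Carrillo, Delgadino and Wu \cite{CDW} proved its mean field limit for a fixed mollifier. They name the computation of the full Vlasov--Maxwell--Landau system as the goal of this line of work, and they leave open the dependence of the error on the number of particles and on the mollifier. The method has since been extended to several species \cite{CHV} and coupled to Maxwell's equations by Bailo, Carrillo and Hu \cite{BCH}; see also \cite{Hir,IH}. To our knowledge, no convergence theorem has been published for a particle method with both nonlinear Landau collisions and Maxwell fields. This paper proves one.

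Our scheme is a relativistic, multi-species counterpart of that of \cite{BCH}, with the entropy mollified as in \cite{CDW}. Fix an integer $k\ge4$, and let $G_\eps$ be the Bessel kernel on $\R^6$, that is, the fundamental solution of
\[
\cP_\eps=(1-\eps^2\Delta_{x,u})^k.
\]
Let $\psi\ge0$ be an even Schwartz function on $\R^3$ with integral one and compactly supported Fourier transform, and let $\psi_\eps$ be the periodization of $\eps^{-3}\psi(\cdot/\eps)$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. We set $\Phi^\eps=\chi(r/\eps^2)\Phi$ and
\[
K_\eps(z,z')=c_{aa'}\psi_\eps(x-x')\Phi^\eps(u,u'),\qquad s_\eps[\mu]=\frac1m\nabla_uG_\eps*\log(G_\eps*\mu).
\]
Abbreviating $s=s_\eps[\mu]$, the phase space velocity generated by a measure $\mu$ and fields $E,B$ is
\begin{equation}\label{eq:U}
U_\eps[\mu,E,B](z)=\Big(v,\ \frac qm(\psi_\eps*E+v\times\psi_\eps*B)-\frac1m\int K_\eps(z,z')\big(s(z)-s(z')\big)\rd\mu(z')\Big).
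\end{equation}
For $\eps=0$, the first equation of \eqref{eq:VML} is $\partial_tf+\nabla\cdot(U_0[f,E,B]f)=0$. Given weights $w_i>0$, the particle method is
\begin{equation}\label{eq:scheme}
\begin{gathered}
\mu^\eps=\sum_{i=1}^Nw_i\delta_{z_i},\qquad (\dot x_i,\dot u_i)=U_\eps[\mu^\eps,E^\eps,B^\eps](z_i),\\
\partial_tE^\eps=\nabla\times B^\eps-\psi_\eps*j[\mu^\eps],\qquad\partial_tB^\eps=-\nabla\times E^\eps.
\end{gathered}
\end{equation}
Every species is assumed to be represented, and the fields are trigonometric polynomials of degree $O(1/\eps)$. Thus \eqref{eq:scheme} is a finite system of ODEs. All regularizations, including the cut-off of the Coulomb singularity, are removed together as $\eps\to0$.

The difficulty is that $U_\eps$ depends on $\mu$ with a Lipschitz constant that is a negative power of $\eps$. A direct comparison of trajectories then requires exponentially many particles. Moreover, the dissipation gives no control in $x$, and the logarithm is fully nonlinear in the tails, where particles are scarce. We compare $G_\eps*\mu^\eps$ with a smooth reference in relative entropy. The key point is Proposition~\ref{prop:comm}: this relative entropy is stable under smooth transport, for an \emph{arbitrary} measure and with a constant independent of $\eps$. The remaining terms are quadratic with bounded constants, or cubic with a loss of $\eps^{-5}$. The cubic ones are absorbed by taking a reference which solves the scheme to high order.

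Several ingredients have precedents. The use of a high order reference is due to Strang \cite{Strang}, and the pattern of consistency and stability is classical for collisionless particle methods \cite{BM,CR}. Oelschl\"ager \cite{Oel} used mollified norms for deterministic particle approximations of diffusion; recent results on blob methods for diffusion include \cite{ABPR,DGW}. Bessel potentials were used to prove transport commutator estimates for modulated energies by Hess-Childs, Rosenzweig and Serfaty; see \cite{Ros}. Relative entropy was applied to the homogeneous Landau equation in \cite{CFGJW,Ilin,Tab}. The closest result we know is that of Kim, Lee and Son \cite{KLS}. It removes the regularization in a score-based particle method for the homogeneous Coulomb equation, near a Maxwellian and for short times.

\subsection{Main results}
The proof is organized as follows. Section~\ref{sec:vel} contains the estimates on the velocity field, Section~\ref{sec:cont} constructs the reference solution, and Section~\ref{sec:mfl} compares it with the particles. The appendices treat the kernel, the ODE system and the initial data.

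\begin{lemma}[Existence and structure of particle solutions]\label{lem:ode}
System \eqref{eq:scheme} has a unique global solution. It conserves the mass of each species and the energy $\sum_iw_im_i\jb{u_i}+\frac12\int(|E^\eps|^2+|B^\eps|^2)$. It propagates the Gauss laws $\nabla\cdot E^\eps=\psi_\eps*\rho[\mu^\eps]$, $\nabla\cdot B^\eps=0$, and when they hold it conserves the momentum $\sum_iw_im_iu_i+\int E^\eps\times B^\eps$. The collisional force dissipates the entropy of $G_\eps*\mu^\eps$.
\end{lemma}

Let $\cX$ be the space of smooth functions of $(t,z)$, $t\in[0,T]$, which are bounded together with all their derivatives. We make two assumptions on the solution to be approximated. Neither involves smallness.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} $(f,E,B)$ is a smooth solution of \eqref{eq:VML} on $[0,T]$, with $f\ge0$ and $e^{\lambda\jb u}f\in\cX$ for some $\lambda>0$.
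\item\label{A2} There are $\beta_a>0$ such that, with $W(z)=e^{-\beta_a\jb u}$, the initial datum satisfies $f^0/W\in\cX$ and $\inf f^0/W>0$.
\end{enumerate}
We write $H(g|\bar g)=\int\big(g\log(g/\bar g)-g+\bar g\big)\rd z$. The initial particles and fields must be accurate to a fixed order $M\ge6$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} For a constant $C_0$,
\[
H(G_\eps*\mu^\eps(0)\,|\,G_\eps*f^0)+\|(E^\eps,B^\eps)(0)-\psi_\eps*(E^0,B^0)\|_{L^2}^2\le C_0\eps^{2M}.
\]
\end{enumerate}

\begin{theorem}[Convergence and error expansion]\label{thm:main}
Assume \ref{A1} and \ref{A2}, and fix $k\ge4$, $M\ge6$ and $C_0$. There are $\eps_0,C>0$ and smooth functions $(f_n,E_n,B_n)_{2\le n<M}$, with $f_n\in W\cX$, such that the following holds. If $\eps\le\eps_0$, every solution of \eqref{eq:scheme} satisfying \ref{B1} obeys, for all $t\in[0,T]$,
\begin{equation}\label{eq:main}
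\Big\|G_\eps*\mu^\eps-f-\sum_{n=2}^{M-1}\eps^nf_n\Big\|_{L^1}
+\Big\|(E^\eps,B^\eps)-(E,B)-\sum_{n=2}^{M-1}\eps^n(E_n,B_n)\Big\|_{L^2}\le C\eps^M.
\end{equation}
In particular,
\[
\sup_{[0,T]}\Big(\|G_\eps*\mu^\eps-f\|_{L^1}+\|(E^\eps,B^\eps)-(E,B)\|_{L^2}\Big)\le C\eps^2.
\]
\end{theorem}

No lower bound on the distance between particles is assumed, and $N$ enters only through \ref{B1}. A grid slightly finer than the blobs is enough.

\begin{theorem}[Number of particles]\label{thm:N}
Assume \ref{A1} and \ref{A2}.
\begin{enumerate}[label=(\roman*)]
\item Let $\kappa>0$, $M\ge6$, $k\ge4$ and $(2k-1)\kappa\ge M$. There are explicit initial data which satisfy \ref{B1} and the discrete Gauss laws, with $N\le C\eps^{-6(1+\kappa)}|\log\eps|^3$.
\item For every $p>0$ there are $k$, $M$ and real numbers $\alpha_1,\dots,\alpha_M$ with the following property. Run the method with blob sizes $\eps_l=\eps/l$, $1\le l\le M$, and the data of (i), and let $N$ be the total number of particles. Then, uniformly on $[0,T]$,
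\[
\Big\|\sum_l\alpha_lG_{\eps_l}*\mu^{\eps_l}-f\Big\|_{L^1}+\Big\|\sum_l\alpha_l(E^{\eps_l},B^{\eps_l})-(E,B)\Big\|_{L^2}\le C_pN^{-p}.
\]
\end{enumerate}
\end{theorem}

The exponent $6$ cannot be lowered. If $N\eps^6\to0$, then $G_\eps*\mu^\eps$ concentrates on sets of vanishing measure and cannot converge to $f$ in $L^1$. Part (ii) shows that, for smooth solutions, the method is not subject to the Monte Carlo rate $N^{-1/2}$. Time discretization is treated in Remark~\ref{rem:time}.

For given $k$ and $M$, the proofs use only finitely many derivatives of the solution. They therefore apply, for every $T$, to the global solutions near equilibrium constructed by Strain and Guo \cite{SG}, when the data are regular enough and satisfy the bounds in \ref{A2}. For large data, global existence of smooth solutions is open, and our result holds as long as one exists. We do not cover vacuum, nor the non-relativistic model of \cite{BCH}, in which the force $v\times B$ is not uniformly Lipschitz. The constants depend on $T$.

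\section{Estimates on the velocity}\label{sec:vel}
Throughout, $\eps$ is small, and $A\lesssim B$ means $A\le CB$ with $C$ independent of $\eps$ and of the particles. Functions of $x$ are extended periodically when convolved with $G_\eps$. Let $J_\eps>0$ be the fundamental solution of $1-\eps^2\Delta$ on $\R^6$.

\begin{lemma}[The mollifier]\label{lem:G}
The kernel $G_\eps$ is positive and even, has integral one, and satisfies
\begin{gather}
|\nabla G_\eps|\le\eps^{-1}G_\eps,\qquad|\xi|G_\eps(\xi)\lesssim\eps\,(J_\eps*G_\eps)(\xi),\label{eq:G1}\\
\int e^{|\xi|/(2\eps)}\big(|(\eps\partial)^\alpha G_\eps|+J_\eps\big)\rd\xi\lesssim1\qquad(|\alpha|\le2k-1).\label{eq:G2}
\end{gather}
In particular, $W\lesssim G_\eps*W\lesssim W$ and $J_\eps*W\lesssim W$. For bounded Lipschitz $h$,
\begin{equation}\label{eq:G3}
\sum_{|\alpha|\le2k}\|W^{1/2}(\eps\partial)^\alpha G_\eps*h\|_{L^2}\lesssim\|W^{1/2}h\|_{L^2}.
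\end{equation}
\end{lemma}
\begin{proof}
By \cite{AS}, $G_1(\xi)=c_k|\xi|^{k-3}\mathsf K_{k-3}(|\xi|)$, where $\mathsf K_\nu$ is the modified Bessel function. The kernel $J_1*G_1$ is given by the same formula with $k+1$ in place of $k$. Since $(t^\nu\mathsf K_\nu)'=-t^\nu\mathsf K_{\nu-1}$ and $\mathsf K_\nu$ increases with $\nu\ge0$, we get \eqref{eq:G1}. The derivatives of $G_1$ of order at most $2k-1$, as well as $J_1$, are $O(|\xi|^{-5})$ at the origin and $O(e^{-3|\xi|/4})$ at infinity. This gives \eqref{eq:G2}, and the bounds on $W$ follow because $\log W$ is Lipschitz.

For \eqref{eq:G3}, set $\varphi=G_\eps*h$. Its derivatives up to order $2k$ are bounded by \eqref{eq:G2}, so $\tilde\varphi=W^{1/2}\varphi\in H^{2k}$. All derivatives of $\log W$ are bounded. Hence $W^{1/2}h=\cP_\eps\tilde\varphi+\eps\cP'\tilde\varphi$, where $\cP'$ is a combination of the $(\eps\partial)^\alpha$, $|\alpha|<2k$, with bounded coefficients. Plancherel's identity gives $\sum_{|\alpha|\le2k}\|(\eps\partial)^\alpha\tilde\varphi\|_{L^2}\lesssim\|\cP_\eps\tilde\varphi\|_{L^2}$, and the term $\eps\cP'\tilde\varphi$ is absorbed.
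\end{proof}

We set $\Phi^0=\Phi$, $\varrho=\min(1,\sqrt r)$ and
\[
\cA_\eps h(x,u)=\int\Phi^\eps(u,u')h(x,u')\,\rd u',
\]
where $h$ is scalar or vector valued. The next lemma is proved in Appendix~\ref{app:kernel}.

\begin{lemma}[The collision kernel]\label{lem:kernel}
Let $0\le\eps\le1/2$ and $\lambda>0$.
\begin{enumerate}[label=(\roman*)]
\item For all derivatives in $(u,u')$, we have $|\partial^\alpha\Phi^\eps|\lesssim\varrho^{-1-|\alpha|}\mathbf 1_{r\ge\eps^2}$. The kernel $e^{-\lambda\jb u}\varrho^{-2}e^{-\lambda\jb{u'}}$ defines a bounded operator on $L^2(\R^3)$.
\item If $e^{\lambda\jb u}h\in\cX$, then $\cA_\eps h$ is smooth in $(\eps,t,z)$ with all derivatives bounded, and $\partial_\eps\cA_\eps h=0$ at $\eps=0$. The same smoothness holds if $h$ depends smoothly on parameters.
\item For all derivatives in $(x,u)$ and smooth exponentially decaying $h$,
\[
|\partial^\alpha\cA_0h|+|\partial^\alpha\cA_0(\nabla_uh)|\lesssim\sum_{|\alpha'|\le|\alpha|}\int\varrho^{-2}\jb{u'}^{C_\alpha}|\partial^{\alpha'}h(x,u')|\,\rd u'.
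\]
\item $\int_{|u'|\le1}\Phi(u,u')\,\rd u'\ge cI$, with $c>0$ independent of $u$.
\end{enumerate}
\end{lemma}

We call a family $(\bar f,\bar E,\bar B)$ \emph{regular} if it is a polynomial in $\eps$ with smooth coefficients, those of $\bar f$ lie in $W\cX$, and $\bar f/W$ has a positive lower bound at $\eps=0$. For such a family we write
\[
\bar g=G_\eps*\bar f,\qquad\bar s=s_\eps[\bar f],\qquad\bar U=U_\eps[\bar f,\bar E,\bar B].
\]

\begin{lemma}[Dependence on $\eps$]\label{lem:smooth}
For a regular family, $\bar g/W$, $\bar s$ and $\bar U$ are smooth in $(\eps,t,z)$ for $\eps\in[0,\eps_0]$, with all derivatives bounded, and $\bar g\gtrsim W$. If the family has no term linear in $\eps$, their $\eps$-derivatives vanish at $\eps=0$.
\end{lemma}
\begin{proof}
We have $G_\eps*h(z)=\int G_1(\xi)h(z-\eps\xi)\,\rd\xi$. By \eqref{eq:G2}, we may differentiate under the integral for $h\in\cX$ or $h\in W\cX$. The first $\eps$-derivative of this operator vanishes at $\eps=0$, since $G_1$ is even. The same holds for $\psi_\eps$ acting on $\cX$. This proves the claim for $\bar g/W$, and then for
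\[
\bar s=m^{-1}G_\eps*\big(-\beta_av+\nabla_u\log(\bar g/W)\big).
\]
The integral in \eqref{eq:U} equals $\sum_bc_{ab}\big[(\psi_\eps*\cA_\eps\bar f_b)\bar s_a-\psi_\eps*\cA_\eps(\bar f_b\bar s_b)\big]$, and Lemma~\ref{lem:kernel}(ii) applies.
\end{proof}

\subsection{Transport of the relative entropy}
Fix a time and a regular family. Let $\mu$ be a nonnegative measure with finite first moment which charges every species, and set
\[
g=G_\eps*\mu,\qquad\ell=\log(g/\bar g),\qquad\eta=\bar g\,(\ell e^\ell-e^\ell+1),\qquad\cH=\int\eta=H(g|\bar g).
\]
Let $\Gamma=\{|\ell|\le1\}$, and split $g-\bar g=d_1+d_2$ with $d_1=(g-\bar g)\mathbf 1_\Gamma$. On $\Gamma$, the density $\eta$ is comparable to $(g-\bar g)^2/W$. Outside $\Gamma$, we have $g+W\lesssim\eta$. Together with \eqref{eq:G1}, this gives
\begin{equation}\label{eq:split}
\begin{gathered}
\|W^{-1/2}d_1\|_{L^2}^2+\|d_2\|_{L^1}\lesssim\cH,\qquad|\nabla\ell|\lesssim\eps^{-1},\\
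W\min(\ell^2,1)\lesssim\eta,\qquad g\lesssim W+\eta.
\end{gathered}
\end{equation}
In particular, $\|g-\bar g\|_{L^1}\lesssim\cH^{1/2}+\cH$. If $\mu$ and $\bar f$ are both transported by a vector field $b$, then $\cH$ changes at the rate
\[
\mathcal T(b)=\int b\cdot\nabla(G_\eps*\ell)\,\rd\mu-\int b\cdot\nabla(G_\eps*e^\ell)\,\bar f\,\rd z.
\]

\begin{proposition}[Commutator estimate]\label{prop:comm}
For every bounded smooth vector field $b$,
\[
|\mathcal T(b)|\lesssim[b]_\eps\,\cH,\qquad\text{where }[b]_\eps=\max_{1\le n\le2k}\eps^{n-1}\|\nabla^nb\|_{L^\infty}.
\]
\end{proposition}
\begin{proof}
We may assume $[b]_\eps=1$. Set $\tilde b=G_\eps*(b\bar f)/\bar g$. By \eqref{eq:G2}, we have $|b-\tilde b|\lesssim\eps$. Since $G_\eps$ is even, $\mathcal T(b)=\int\nabla\ell\cdot R$, where
\[
R=G_\eps*(b\mu)-\tilde b\,g=G_\eps*\big(b(\mu-\bar f)\big)-\tilde b\,(g-\bar g).
\]
Choose a smooth function $\theta$ with $\theta(t)=t$ for $|t|\le1$ and $\theta'(t)=0$ for $|t|\ge2$. We write $\ell=\ell_1+\ell_2$ with $\ell_1=\theta(\ell)$.

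\underline{The contribution of $\ell_2$:} The first expression for $R$ and \eqref{eq:G1} give
\[
|R|\le|G_\eps*(b\mu)-bg|+|b-\tilde b|g\lesssim\eps\,(J_\eps*g+g).
\]
By \eqref{eq:split}, $J_\eps*g+g\lesssim W+J_\eps*\eta+\eta$, and $|\nabla\ell_2|\lesssim\eps^{-1}\mathbf 1_{\Gamma^c}$. Therefore
\[
\Big|\int\nabla\ell_2\cdot R\Big|\lesssim\int_{\Gamma^c}W+\int(J_\eps*\eta+\eta)\lesssim\cH.
\]

\underline{The contribution of $\ell_1$:} Let $\varphi=G_\eps*\ell_1$, so that $\cP_\eps\varphi=\ell_1$. The Leibniz rule gives
\[
\cP_\eps(b\cdot\nabla\varphi)=b\cdot\nabla\ell_1+\mathcal C,\qquad\mathcal C=\sum_{1\le|\alpha|\le2k}c_\alpha\,(\eps\partial)^\alpha\varphi,\qquad|c_\alpha|\lesssim1.
\]
Indeed, every term of $\mathcal C$ contains a factor $\eps^n\nabla^nb=O(\eps)$ with $n\ge1$, which supplies the $\eps$ missing from $\nabla\varphi$. In each $(\eps\partial)^\alpha\varphi$ we put one derivative on $\ell_1$ and the others on $G_\eps$. Then \eqref{eq:G2} and \eqref{eq:split} give $\|\mathcal C\|_{L^\infty}\lesssim1$. On the other hand, \eqref{eq:G3} and \eqref{eq:split} give $\|W^{1/2}\mathcal C\|_{L^2}\lesssim\cH^{1/2}$.

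Since $b\cdot\nabla\varphi=G_\eps*(b\cdot\nabla\ell_1+\mathcal C)$, the second expression for $R$ yields
\begin{align*}
\int\nabla\ell_1\cdot R&=\int b\cdot\nabla\varphi\,\rd(\mu-\bar f)-\int\tilde b\cdot\nabla\ell_1\,(g-\bar g)\\
&=\int\mathcal C\,(d_1+d_2)+\int(b-\tilde b)\cdot\nabla\ell_1\,(g-\bar g).
\end{align*}
The first integral is $O(\cH)$: we use the $L^2$ bound on $\mathcal C$ against $d_1$, and the $L^\infty$ bound against $d_2$. For the second, note that
\[
(g-\bar g)\nabla\ell_1=\bar g\,\nabla\Theta(\ell),\qquad\Theta(t)=\int_0^t(e^\tau-1)\theta'(\tau)\,\rd\tau,\qquad|\Theta(t)|\lesssim\min(t^2,1).
\]
Moreover, by \eqref{eq:G2},
\[
\nabla\cdot\big(\bar g(b-\tilde b)\big)(y)=\bar g\,\nabla\cdot b(y)+\int\nabla G_\eps(y-z)\cdot\big(b(y)-b(z)\big)\bar f(z)\,\rd z=O(W(y)).
\]
An integration by parts bounds the second integral by $C\int W\min(\ell^2,1)\lesssim\cH$.
\end{proof}

\subsection{The velocity field as a function of measures}
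We keep the notation above. Given fields $(E^\eps,B^\eps)$, set $(\delta E,\delta B)=(E^\eps-\bar E,B^\eps-\bar B)$ and
\[
\cE=\cH+\tfrac12\|(\delta E,\delta B)\|_{L^2}^2.
\]
Let $\sigma=s_\eps[\mu]-\bar s=m^{-1}\nabla_uG_\eps*\ell$. Definition \eqref{eq:U} gives the exact decomposition
\begin{equation}\label{eq:decomp}
U_\eps[\mu,E^\eps,B^\eps]-\bar U=\Big(0,\ \frac1mY(z)-\frac1m\int K_\eps(z,z')\big(\sigma(z)-\sigma(z')\big)\rd\mu(z')\Big),
\end{equation}
where
\[
Y(z)=q\,(\psi_\eps*\delta E+v\times\psi_\eps*\delta B)-\int K_\eps(z,z')\big(\bar s(z)-\bar s(z')\big)\,\rd(\mu-\bar f)(z').
\]
The term containing $\sigma$ will have a favourable sign, so only $Y$ must be estimated.

\begin{proposition}\label{prop:Y}
If $\cE\le1$, then
\begin{gather*}
\|Y\|_{L^\infty}+[Y]_\eps\lesssim\eps^{-5}\cE^{1/2},\\
\big\|W^{1/2}(|Y|+|\nabla_uY|)\big\|_{L^2}+\big\|\psi_\eps*j[\mu-\bar f]\big\|_{L^2}\lesssim\cE^{1/2}+\eps^{-5}\cE.
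\end{gather*}
\end{proposition}
\begin{proof}
The part of $Y$ containing the fields satisfies both bounds. Indeed, $\|\partial^\alpha\psi_\eps\|_{L^2}\lesssim\eps^{-3/2-|\alpha|}$, $\|\psi_\eps\|_{L^1}=1$, and $v$ has bounded derivatives.

Since $\mu-\bar f=\cP_\eps(g-\bar g)$, the integral in $Y$ equals $\int\Lambda(z,z')(d_1+d_2)(z')\,\rd z'$, where $\Lambda$ is obtained by applying $\cP_\eps$ in $z'$ to $K_\eps(z,z')(\bar s(z)-\bar s(z'))$. Let $\tilde\psi_\eps$ be the periodization of $\eps^{-3}\jb{x/\eps}^{-4}$. On the support of $K_\eps$ we have $\varrho\ge\eps$. Hence Lemmas~\ref{lem:kernel}(i) and \ref{lem:smooth} give
\[
|\partial_z^\alpha\Lambda|\lesssim\eps^{-4-|\alpha|},\qquad|\Lambda|+|\nabla_u\Lambda|\lesssim\tilde\psi_\eps(x-x')\,\varrho^{-2}.
\]
The first of these, with $\|g-\bar g\|_{L^1}\lesssim\cH^{1/2}$, proves the first claim. It also bounds the contribution of $d_2$ to $|Y|+|\nabla_uY|$ by $C\eps^{-5}\cH$. For $d_1$, we use that $W^{1/2}(z)\tilde\psi_\eps(x-x')\varrho^{-2}W^{1/2}(z')$ is the kernel of an operator bounded on $L^2$, uniformly in $\eps$. This gives $C\cH^{1/2}$, by \eqref{eq:split}.

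In the same way,
\[
|\psi_\eps*j[\mu-\bar f]|(x)\lesssim\int\tilde\psi_\eps(x-x')(|d_1|+|d_2|)(z')\,\rd z',
\]
and the $L^2$ norm of the right-hand side is at most $C(\cH^{1/2}+\eps^{-3/2}\cH)$.
\end{proof}

\section{The continuum model}\label{sec:cont}
In this section we assume \ref{A1} and \ref{A2} and construct a regular family which solves the regularized system to order $\eps^M$. Let
\[
\cL h=-v\cdot\nabla_xh-\frac qm(E+v\times B)\cdot\nabla_uh+Q(f,h).
\]
By Lemma~\ref{lem:kernel}(ii), $\cL$ has the form
\begin{equation}\label{eq:L}
\nabla_u\cdot(A\nabla_uh)+b_0\cdot\nabla_{x,u}h+c_0h,\qquad A,b_0,c_0\in\cX,
\end{equation}
with $A_a=\sum_bc_{ab}m_a^{-2}\cA_0f_b\ge0$. Conjugation by a power of $W$ preserves this form and leaves $A$ unchanged.

\subsection{Propagation of the tails}
\begin{lemma}\label{lem:tails}
We have $f\in W\cX$, $f\gtrsim W$ and $A\ge cI$ for some $c>0$. Moreover, if $h\in\cX$ is such that $h(0)$ and $\partial_th-\cL h$ belong to $W\cX$, then $h\in W\cX$.
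\end{lemma}
\begin{proof}
Bounded smooth sub- and supersolutions of $\partial_t-\cL$ obey the comparison principle, as one sees with the barrier $\delta e^{Ct}\jb u$, $\delta\downarrow0$. Since $|\cL W|\le CW$ and $\partial_tf=\cL f$, we get $f\ge ce^{-Ct}W$. Lemma~\ref{lem:kernel}(iv) then gives $A\ge cI$, so $A^{1/2}\in\cX$.

We now use a standard consequence of the Feynman--Kac formula and the smoothness of stochastic flows \cite{Kunita}. If an operator of the form \eqref{eq:L} has $A^{1/2}\in\cX$, then its Cauchy problem with datum and source in $\cX$ has a solution in $\cX$. Applied to $W^{-1}\cL W$, this produces a solution in $W\cX$ with the same datum and source as $h$. It equals $h$ by comparison. Finally, take $h=f$.
\end{proof}

\subsection{The linearized system}
\begin{proposition}\label{prop:lin}
Let $S\in W\cX$, and let $S_E$ be a smooth vector field on $[0,T]\times\T^3$. For any smooth initial fields, the system
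\begin{equation}\label{eq:lin}
\begin{gathered}
\partial_th=\cL h+Q(h,f)-\frac qm(\tilde E+v\times\tilde B)\cdot\nabla_uf+S,\qquad h(0)=0,\\
\partial_t\tilde E=\nabla\times\tilde B-j[h]+S_E,\qquad\partial_t\tilde B=-\nabla\times\tilde E,
\end{gathered}
\end{equation}
has a smooth solution on $[0,T]$ with $h\in W\cX$.
\end{proposition}
\begin{proof}
Set $\tilde h=W^{-1/2}h$ and $\tilde\cL=W^{-1/2}\cL W^{1/2}$. The first equation becomes
\begin{equation}\label{eq:lin2}
\partial_t\tilde h=\tilde\cL\tilde h+\nabla_u\cdot R_1+R_0+W^{-1/2}S,
\end{equation}
with
\begin{align*}
R_1&=W^{-1/2}\sum_b\frac{c_{ab}}{m_a}\Big((\cA_0h_b)\frac{\nabla_uf_a}{m_a}-f_a\frac{\cA_0(\nabla_uh_b)}{m_b}\Big),\\
R_0&=\tfrac12\nabla_u\log W\cdot R_1-W^{-1/2}\frac qm(\tilde E+v\times\tilde B)\cdot\nabla_uf.
\end{align*}
Since $f\in W\cX$, Lemma~\ref{lem:kernel}(i) and (iii) show that, for every $l\ge0$,
\begin{equation}\label{eq:lin3}
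\|R_0\|_{H^l}+\|R_1\|_{H^l}+\|j[h]\|_{H^l}\lesssim\|\tilde h\|_{H^l}+\|(\tilde E,\tilde B)\|_{H^l}.
\end{equation}

Regard $R_0$ and $R_1$ as given for the moment. Apply $\partial^\alpha$, $|\alpha|\le l$, to \eqref{eq:lin2}, and test with $\partial^\alpha\tilde h$. The lower order terms of $\tilde\cL$ contribute $O(\|\tilde h\|_{H^l}^2)$. After an integration by parts in $u$, the commutators with $A$ and the term $\nabla_u\cdot R_1$ contribute at most $C(\|\tilde h\|_{H^l}+\|R_1\|_{H^l})\|\nabla_u\tilde h\|_{H^l}$. This is absorbed using $A\ge cI$, and we obtain
\[
\frac{\rd}{\rd t}\|\tilde h\|_{H^l}^2\lesssim\|\tilde h\|_{H^l}^2+\|R_0\|_{H^l}^2+\|R_1\|_{H^l}^2+\|W^{-1/2}S\|_{H^l}^2.
\]
The estimate is unchanged if $\delta\Delta_x$ is added to $\tilde\cL$. Letting $\delta\downarrow0$ in that uniformly parabolic problem solves \eqref{eq:lin2} for given $R_0,R_1$.

Now iterate, computing $R_0$, $R_1$ and $j[h]$ from the previous iterate. Let $D_i(t)$ be the squared $H^l$ norm of the difference of two consecutive iterates $(\tilde h,\tilde E,\tilde B)$. By \eqref{eq:lin3} and the energy estimate for Maxwell's equations, $D_{i+1}(t)\le C_l\int_0^tD_i$. Hence the iteration converges in $C([0,T];H^l)$ for every $l$.

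Sobolev embedding and the equations show that the fields are smooth and that $h\in W^{1/2}\cX$. By Lemma~\ref{lem:kernel}(ii), $Q(h,f)\in W\cX$. Thus $\partial_th-\cL h\in W\cX$, and Lemma~\ref{lem:tails} gives $h\in W\cX$.
\end{proof}

\begin{proposition}[The reference solution]\label{prop:ref}
For every $M$ there is a regular family $(\bar f,\bar E,\bar B)=(f,E,B)+O(\eps^2)$ such that, uniformly on $[0,T]$,
\begin{equation}\label{eq:ref}
\begin{gathered}
\partial_t\bar f+\nabla\cdot(\bar U\bar f)=\mathcal R,\qquad|\mathcal R|\lesssim\eps^MW,\\
\partial_t\bar E=\nabla\times\bar B-\psi_\eps*j[\bar f]+O(\eps^M),\qquad\partial_t\bar B=-\nabla\times\bar E,
\end{gathered}
\end{equation}
with $\bar f(0)=f^0$ and $(\bar E,\bar B)(0)=\psi_\eps*(E^0,B^0)+O(\eps^M)$.
\end{proposition}
\begin{proof}
The constant family $(f,E,B)$ is regular by Lemma~\ref{lem:tails}. For any regular family, Lemma~\ref{lem:smooth} shows that $\mathcal R/W$ and the other residuals are smooth in $\eps$, with bounded derivatives in all variables. For the constant family, they vanish to second order at $\eps=0$.

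Suppose that they vanish to order $n\ge2$, and add $\tau(h,\tilde E,\tilde B)$ to the family, where $h\in W\cX$. The proof of Lemma~\ref{lem:smooth} shows that the residuals are smooth in $(\eps,\tau)$. Their $\tau$-derivative at $(0,0)$ is the linearization of \eqref{eq:VML}, which is the operator in \eqref{eq:lin}. Taking $\tau=\eps^n$ therefore leaves the lower Taylor coefficients unchanged and adds this linearization to the $n$th one. Proposition~\ref{prop:lin} lets us cancel the $n$th coefficient, including that of the error in the initial fields. We conclude by induction and Taylor's formula.
\end{proof}

\section{The mean field limit}\label{sec:mfl}
We now prove Theorem~\ref{thm:main}. Let $(\bar f,\bar E,\bar B)$ be given by Proposition~\ref{prop:ref}, and use the notation of Section~\ref{sec:vel} with $\mu=\mu^\eps(t)$ and $U=U_\eps[\mu^\eps,E^\eps,B^\eps]$. We derive an identity for $\cH$, bound its terms, and close the estimate by continuity.

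\subsection{Step 1}
We have
\[
\partial_tg=-\nabla\cdot G_\eps*(U\mu),\qquad\partial_t\bar g=-\nabla\cdot G_\eps*(\bar U\bar f)+G_\eps*\mathcal R.
\]
For fixed $\eps$ and $N$, the densities $g$ and $\bar g$ decay exponentially in $u$, and the derivatives of their logarithms are bounded. We may therefore differentiate $\cH$ and integrate by parts:
\begin{align*}
\frac{\rd\cH}{\rd t}&=\int\ell\,\partial_tg-\int(e^\ell-1)\,\partial_t\bar g\\
&=\mathcal T(\bar U)+\int(U-\bar U)\cdot\nabla(G_\eps*\ell)\,\rd\mu-\int(e^\ell-1)\,G_\eps*\mathcal R.
\end{align*}
Set $b=(0,Y/m)$. By \eqref{eq:decomp} and the symmetry of $K_\eps$, the middle term equals $\int b\cdot\nabla(G_\eps*\ell)\,\rd\mu-\mathcal D$, where
\[
\mathcal D=\frac12\iint\big(\sigma(z)-\sigma(z')\big)\cdot K_\eps(z,z')\big(\sigma(z)-\sigma(z')\big)\,\rd\mu(z)\,\rd\mu(z')\ge0.
\]
The definition of $\mathcal T(b)$ gives
\[
\int b\cdot\nabla(G_\eps*\ell)\,\rd\mu=\mathcal T(b)-\int(e^\ell-1)\,G_\eps*\nabla\cdot(b\bar f).
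\]
Altogether,
\begin{equation}\label{eq:identity}
\frac{\rd\cH}{\rd t}+\mathcal D=\mathcal T(\bar U)+\mathcal T(b)-\int\frac{g-\bar g}{\bar g}\,G_\eps*\big(\nabla\cdot(b\bar f)+\mathcal R\big).
\end{equation}

\subsection{Step 2}
\begin{proposition}\label{prop:gronwall}
As long as $\cE\le1$,
\[
\frac{\rd\cE}{\rd t}\le C\big(1+\eps^{-5}\cE^{1/2}\big)\cE+C\eps^{2M}.
\]
\end{proposition}
\begin{proof}
Lemma~\ref{lem:smooth} gives $[\bar U]_\eps\lesssim1$. Hence Propositions~\ref{prop:comm} and \ref{prop:Y} yield
\[
|\mathcal T(\bar U)|+|\mathcal T(b)|\lesssim\cE+\eps^{-5}\cE^{3/2}.
\]
The term with $\mathcal R$ in \eqref{eq:identity} is at most $C\eps^M\|g-\bar g\|_{L^1}\lesssim\eps^M\cE^{1/2}$.

Next, $|\nabla\cdot(b\bar f)|\lesssim\zeta W$ with $\zeta=|Y|+|\nabla_uY|$. Lemma~\ref{lem:G} and the Cauchy--Schwarz inequality give
\[
G_\eps*(\zeta W)\lesssim\|\zeta\|_{L^\infty}W,\qquad\big(G_\eps*(\zeta W)\big)^2\lesssim W\,G_\eps*(\zeta^2W).
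\]
We use the first bound against $d_2$ and the second against $d_1$. By \eqref{eq:split} and Proposition~\ref{prop:Y}, the remaining term in \eqref{eq:identity} is at most a constant times
\[
\|\zeta\|_{L^\infty}\|d_2\|_{L^1}+\|W^{1/2}\zeta\|_{L^2}\|W^{-1/2}d_1\|_{L^2}\lesssim\cE+\eps^{-5}\cE^{3/2}.
\]
Finally, \eqref{eq:scheme}, \eqref{eq:ref} and Proposition~\ref{prop:Y} give
\begin{align*}
\frac12\frac{\rd}{\rd t}\|(\delta E,\delta B)\|_{L^2}^2&=-\int\delta E\cdot\big(\psi_\eps*j[\mu-\bar f]+O(\eps^M)\big)\,\rd x\\
&\lesssim\cE+\eps^{-5}\cE^{3/2}+\eps^M\cE^{1/2}.
\end{align*}
We add these estimates and drop $\mathcal D$.
\end{proof}

\subsection{Step 3}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{B1} and Proposition~\ref{prop:ref}, $\cE(0)\lesssim\eps^{2M}$. As long as $\cE\le\eps^{10}$, Proposition~\ref{prop:gronwall} and Gr\"onwall's inequality give $\cE\le C_T\eps^{2M}$. Since $M\ge6$, this is less than $\eps^{10}/2$ for small $\eps$. By continuity, $\cE\le C_T\eps^{2M}$ on all of $[0,T]$. Hence
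\[
\|G_\eps*\mu^\eps-\bar g\|_{L^1}+\|(E^\eps,B^\eps)-(\bar E,\bar B)\|_{L^2}\lesssim\eps^M.
\]
By Lemma~\ref{lem:smooth}, $(\bar g,\bar E,\bar B)$ has a Taylor expansion in $\eps$ with constant term $(f,E,B)$ and no linear term. Let $(f_n,E_n,B_n)$ be its coefficients. The remainder of order $M$ is $O(\eps^MW)$ for $\bar g$ and $O(\eps^M)$ for the fields, which proves \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:N}]
Part (i) is proved in Appendix~\ref{app:data}. For (ii), take $M\ge\max(6,7p)$ and $\kappa=1/7$. Let $(\alpha_l)$ solve the Vandermonde system
\[
\sum_{l=1}^M\alpha_l=1,\qquad\sum_{l=1}^M\alpha_ll^{-n}=0\quad(1\le n<M).
\]
By \eqref{eq:main}, the error of the combination is $O(\eps^M)$. By (i), $N\lesssim\eps^{-7}$, so this is $O(N^{-M/7})$.
\end{proof}

\begin{remark}[Time discretization]\label{rem:time}
Theorem~\ref{thm:main} remains true for Lipschitz curves which solve \eqref{eq:scheme} only approximately. It suffices that $\sum_iw_i|(\dot x_i,\dot u_i)-U(z_i)|\le\eps^{2M+1}$ and that the residuals in Maxwell's equations be $O(\eps^M)$ in $L^2$. Indeed, $|\nabla G_\eps*\ell|\lesssim\eps^{-1}$, so only $O(\eps^{2M})$ is added to \eqref{eq:identity}. By Appendix~\ref{app:ode}, the vector field of \eqref{eq:scheme} and its Lipschitz constant are polynomially bounded in $1/\eps$ and the fields, independently of $N$. Hence the piecewise linear interpolant of Euler's method is admissible once the time step is below a fixed power of $\eps$.
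\end{remark}

\appendix
\section{Proof of Lemma~\ref{lem:kernel}}\label{app:kernel}
\underline{Part (i):} We use the identities
\[
r=\frac{|u-u'|^2+|u\times u'|^2}{\jb u\jb{u'}+1+u\cdot u'},\qquad r(r+2)=\jb u^2\jb{u'}^2\big(|v-v'|^2-|v\times v'|^2\big).
\]
The first gives $|u-u'|^2\le2\jb u\jb{u'}r$. Thus $\varrho^{-2}\le1+2\jb u\jb{u'}|u-u'|^{-2}$, and the $L^2$ bound follows from Young's inequality.

Since $|v\times v'|\le|v||v-v'|$, the second identity gives
\[
|\nabla_ur|=\jb{u'}|v-v'|\le\sqrt{r(r+2)}.
\]
Pure $u$-derivatives of $r$ of order at least two are $O(\jb{u'}/\jb u)$, and $\jb{u'}/\jb u\le2(1+r)$. The same holds with $u$ and $u'$ exchanged, and mixed derivatives are bounded. Hence $|\partial^\alpha r|\lesssim r\varrho^{-|\alpha|}$ for all $\alpha$.

Let $e=(u-u')(\jb u\jb{u'})^{-1/2}$. Then $|e|\le\sqrt{2r}$, and its derivatives are $O(1+\sqrt r)$. We have
\[
\Phi=\frac{(1+r)^2}{(r(r+2))^{3/2}}\Big[\frac{r(r+2)}{\jb u\jb{u'}}I-e\otimes e+r(v\otimes v'+v'\otimes v)\Big].
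\]
As $r+2\le3\jb u\jb{u'}$, the derivatives of order $|\alpha|$ of the bracket are $O(r\varrho^{-|\alpha|})$. Those of the prefactor are $O(r^{-1}\varrho^{-1-|\alpha|})$, and those of $\chi(r/\eps^2)$ are $O(\varrho^{-|\alpha|})$. This proves (i).

\underline{Parts (ii) and (iii):} The kernel $\chi(r)\Phi$ is bounded with all its derivatives, and it is not affected by the cut-off when $\eps\le1/2$. Its contribution satisfies both claims, after an integration by parts in the case of $\cA_0(\nabla_uh)$.

On the remaining region $r\le2$, the quantities $\jb u$ and $\jb{u'}$ are comparable. We change variables by a Lorentz boost,
\[
u'=L_uy=y+\Big(\jb y+\frac{u\cdot y}{1+\jb u}\Big)u,\qquad1+r=\jb y,\qquad\rd u'=\frac{\jb{u'}}{\jb y}\,\rd y.
\]
The map $L_u$ and its inverse $L_{-u}$ are smooth, with derivatives of polynomial growth in $u$ on this region. Write $y=\tau\omega$ with $\omega\in\mathbb S^2$ and $\tau\le3$. Then $r(r+2)=\tau^2$, $r=\tau^2/(1+\jb\tau)$, and $(u'-u)/\tau$ is smooth in $(u,\omega,\tau)$. Consequently
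\[
\Phi=\tau^{-1}\Psi_0(u,\omega,\tau),\qquad\nabla_{u'}\Phi=\tau^{-2}\Psi_1(u,\omega,\tau),
\]
where $\Psi_0$ and $\Psi_1$ are smooth up to $\tau=0$, with derivatives of polynomial growth in $u$.

In these variables the singularity does not depend on $u$. Derivatives in $(x,u)$ thus fall on smooth factors or on $h(x,L_uy)$, and they cost only powers of $\jb{u'}$. For $\cA_0(\nabla_uh)$ we first integrate by parts in $u'$. Changing variables back gives (iii). It also gives $\cA_0h\in\cX$ when $h$ decays exponentially.

For the same reason,
\[
\cA_0h-\cA_\eps h=\int_0^3\tau\big(1-\chi(r/\eps^2)\big)Z(\tau)\,\rd\tau,
\]
where $Z$ is smooth in $(\tau,t,z)$ with bounded derivatives. Substituting $\tau=\eps\tau'$, this becomes
\[
\eps^2\int_0^3\tau'\Big(1-\chi\Big(\frac{\tau'^2}{1+\jb{\eps\tau'}}\Big)\Big)Z(\eps\tau')\,\rd\tau',
\]
which proves (ii). Parameters in $h$ are carried through unchanged.

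\underline{Part (iv):} If the claim fails, there are unit vectors $\xi_n\to\xi$ and points $u_n$ such that $\int_{|u'|\le1}\xi_n\cdot\Phi(u_n,u')\xi_n\,\rd u'\to0$. After extracting a subsequence, $u_n/\jb{u_n}\to v_*$ with $|v_*|\le1$.

If $|v_*|<1$, then $\Phi(u_n,u')$ converges for almost every $u'$ to a nonnegative matrix with null space $\R(v_*-v')$. If $|v_*|=1$, set $\lambda_*=\jb{u'}-v_*\cdot u'>0$. The limit is then
\[
\frac{1}{\lambda_*\jb{u'}}\big[\lambda_*^2I-v_*\otimes v_*+\lambda_*(v_*\otimes u'+u'\otimes v_*)\big].
\]
The bracket annihilates $v_*-v'$, and its other two eigenvalues are $\lambda_*^2$ and $\jb{u'}^2|v_*-v'|^2>0$. In both cases, Fatou's lemma forces $\xi$ to be parallel to $v_*-v'$ for almost every $|u'|\le1$, which is impossible. \qed

\section{The interacting particle system}\label{app:ode}
\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Let $g=G_\eps*\mu^\eps$. By \eqref{eq:G1}, we have $|\nabla\log g|\le\eps^{-1}$ and $\sum_i|\nabla_{z_i}\log g|\le\eps^{-1}$. Hence $s_\eps[\mu^\eps]$ is $O(\eps^{-1})$. It is Lipschitz with constant $O(\eps^{-2})$, both in $z$ and in the positions of the particles for the maximum norm. Together with Lemma~\ref{lem:kernel}(i), this shows that the vector field of \eqref{eq:scheme} and its Lipschitz constant are $O\big(\eps^{-C}(1+\|(E^\eps,B^\eps)\|_{L^2})\big)$. The solution is therefore unique and global.

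Write $s_i=s_\eps[\mu^\eps](z_i)$. For any vectors $\phi_i$, the collisional part of $\sum_iw_im_i\phi_i\cdot\dot u_i$ equals
\[
-\frac12\sum_{i,i'}w_iw_{i'}(\phi_i-\phi_{i'})\cdot K_\eps(z_i,z_{i'})(s_i-s_{i'}).
\]
This vanishes for constant $\phi_i$ and for $\phi_i=v_i$. It is nonpositive for $\phi_i=s_i$, and $w_im_is_i$ is the gradient of $\int g\log g$ with respect to $u_i$. This proves the statement on the entropy.

As $\psi_\eps$ is even, the work of the Lorentz force is $\int E^\eps\cdot\psi_\eps*j[\mu^\eps]$, which is the loss of field energy. The Gauss laws propagate because $\partial_t\rho[\mu^\eps]+\nabla\cdot j[\mu^\eps]=0$. Finally, the total Lorentz force is
\[
\int(\psi_\eps*\rho[\mu^\eps])E^\eps+(\psi_\eps*j[\mu^\eps])\times B^\eps.
\]
Under the Gauss laws, this equals $-\frac{\rd}{\rd t}\int E^\eps\times B^\eps$.
\end{proof}

\section{The initial data}\label{app:data}
\begin{proof}[Proof of Theorem~\ref{thm:N}(i)]
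Choose $h$ with $1/h\in\mathbb N$ and $h\le\eps^{1+\kappa}\le2h$. Let $\beta=\min_a\beta_a$ and $R=4M|\log\eps|/\beta$. For each species, let $\mu_\infty$ put mass $h^6f^0$ at every point of the grid of spacing $h$ in $\T^3\times\R^3$. Let $\mu$ be the restriction of $\mu_\infty$ to $|u|\le R$. It has $O(h^{-6}R^3)$ atoms, as claimed.

Fix $y$, and let $\phi=G_\eps(y-\cdot)f^0$ on $\R^6$. By \eqref{eq:G2}, $\|\nabla^{2k-1}\phi\|_{L^1}\lesssim\eps^{1-2k}W(y)$. Since $2k-1>6$, Poisson summation gives
\[
|G_\eps*(\mu_\infty-f^0)|(y)\le\sum_{l\in\mathbb Z^6\setminus\{0\}}|\hat\phi(2\pi l/h)|\lesssim(h/\eps)^{2k-1}W(y)\le\eps^MW(y).
\]
Next, $0\le G_\eps*(\mu_\infty-\mu)\lesssim W$, and this function has integral $O(e^{-\beta R/2})=O(\eps^{2M})$. Hence
\begin{equation}\label{eq:chi2}
\int\frac{|G_\eps*(\mu-f^0)|^2}{W}\,\rd z\lesssim\eps^{2M}.
\end{equation}
In particular, the mass of each species is correct up to $O(\eps^M)$. We multiply its weights by a constant $1+O(\eps^M)$ to make the mass exact, and call the result $\mu^\eps(0)$. Estimate \eqref{eq:chi2} is preserved. It bounds the relative entropy in \ref{B1}, because $t\log t-t+1\le(t-1)^2$.

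As in the proof of Proposition~\ref{prop:Y}, \eqref{eq:chi2} also shows that $\delta\rho=\psi_\eps*\rho[\mu^\eps(0)-f^0]$ is $O(\eps^M)$ in $L^2$. It has mean zero. Therefore
\[
E^\eps(0)=\psi_\eps*E^0+\nabla\Delta^{-1}\delta\rho,\qquad B^\eps(0)=\psi_\eps*B^0
\]
satisfy \ref{B1} and the discrete Gauss laws.
\end{proof}

\end{document}
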